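\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pr}[2]{[\![#1,#2]\!]}

\begin{document}
\title{Sharp Smallness Thresholds in the Cauchy Problem\\ for the Kuznetsov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kuznetsov equation in $\R^n$, $n\ge2$, for Sobolev data without weights or symmetry. Let $\eps$ be the perturbation parameter, $\nu\eps$ the viscosity coefficient, and $\delta$ the norm of the data multiplied by $\eps$. In the viscous case, for $n=2,3,4$, we prove global existence and a uniform energy estimate when $\delta\le c_0(\nu\eps)^{(5-n)/4}$, and we show that this order of magnitude is optimal for the estimate. In $\R^3$ the admissible data thus have size $\eps^{-1/2}$, in place of the size $\eps^{1/2}$ found by Dekkers and Rozanova-Pierrat. In the inviscid case the shortest lifespan is of exact order $\delta^{-4/3}$ in $\R^2$ and $\delta^{-2}$ in $\R^3$, and arbitrarily small data can blow up in $\R^4$. For $n\ge10$, small and sufficiently regular data give global solutions, with a threshold independent of $\nu\ge0$.
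\end{abstract}

\section{Introduction}

The Kuznetsov equation~\cite{Ku} governs the velocity potential of a sound wave of finite amplitude in a thermo-viscous fluid. We write its Cauchy problem as in Dekkers and Rozanova-Pierrat~\cite{DR}:
\begin{align}
&u_{tt}-c^2\Delta u-\nu\eps\Delta u_t=\alpha\eps u_tu_{tt}+\beta\eps\nabla u\cdot\nabla u_t,\qquad x\in\R^n,\label{kuz}\\
&u(0)=u_0\in H^{s+1}(\R^n),\qquad u_t(0)=u_1\in H^s(\R^n).\label{ci}
\end{align}
The constants $c,\alpha,\beta>0$ are fixed, $\eps>0$ and $\nu\ge0$ are parameters, and $s>\frac n2+1$. Solutions are taken in $C([0,T^*[;H^{s+1})\cap C^1([0,T^*[;H^s)$, with $1-\alpha\eps u_t>0$ and, if $\nu>0$, with $u_t\in L^2_{\rm loc}([0,T^*[;H^{s+1})$. Here $T^*$ is the maximal existence time. We measure the data by
\[
\delta=\eps\|(u_1,\nabla u_0)\|_{H^s},
\]
and ask how large $\delta$ may be if the solution is to be global and to satisfy
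\begin{equation}\label{bound}
\sup_{t\ge0}\|(u_t,\nabla u)(t)\|_{H^s}^2+\nu\eps\int_0^\infty\|\nabla u_t\|_{H^s}^2\,dt\le C_0\|(u_1,\nabla u_0)\|_{H^s}^2
\end{equation}
with $C_0$ independent of $\eps$ and $\nu$.

For a fixed positive viscosity, small solutions are known to be global by the work of Mizohata and Ukai~\cite{MU}; for bounded domains see also Meyer and Wilke~\cite{MW} and Boudjeriou and Winkler~\cite{BW}. Kaltenbacher and Nikoli\'c~\cite{KN} obtained bounds which are uniform in the viscosity on finite time intervals.

For $\nu=0$, Theorem~1 of~\cite{DR} gives $T^*\gtrsim\delta^{-1}$. Its Point~5 gives longer lifespans, and $T^*=+\infty$ for $n\ge4$, but through an energy built on generalized derivatives, which contains powers of $x$. Without such weights, global existence is known for quadratic semilinear wave equations when $n\ge6$ (Sterbenz~\cite{St}), and for radial solutions of quasi-linear equations when $n\ge4$ (Wang~\cite{Wa}). For cubic quasi-linear equations see~\cite{GLY} and the survey in~\cite[Section~1.2]{GY}. We know of no global result for a quadratic quasi-linear wave equation without a null condition and with general small $H^s$ data.

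In both theorems, the positive constants $c_0$ and $C_0$ depend only on $n,s,c,\alpha,\beta$.

\begin{theorem}[Inviscid case]\label{T1}
Let $\nu=0$ and $s>\frac n2+1$.
\begin{enumerate}
\item If $n\in\{2,3\}$ and $\delta\le c_0$, then $T^*\ge c_0\,\delta^{-4/(5-n)}$.
\item If $n\in\{2,3,4\}$, then for every $\delta\in\,]0,c_0]$ there are data in $C_c^\infty(\R^n)$ of size $\delta$ for which $T^*\le C_0\,\delta^{-4/(5-n)}$.
\item If $n\ge10$, $s>\frac n2+7$ and $\delta\le c_0$, then $T^*=+\infty$ and~\eqref{bound} holds.
\end{enumerate}
\end{theorem}

So the weights in the global result of~\cite{DR} cannot be removed for $n=4$, and they can be removed for $n\ge10$. The exponents $\frac43$ and $2$ correspond by scaling to the regularity thresholds of Smith and Tataru~\cite{ST}. For smooth enough data, the usual Strichartz estimates give Point~1 for $n=2$, but lose a logarithm for $n=3$; what is new in Point~1 is the absence of this loss. Point~2 adapts the domain of dependence construction of Lindblad~\cite{Li}; see also Ohlmann~\cite{Oh}.

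For $\nu>0$ fixed, Theorem~2 of~\cite{DR} gives global solutions for data of size $O(\sqrt\eps)$ in the spaces~\eqref{ci}, that is, for $\delta=O(\eps^{3/2})$. For localized data in $\R^3$ and a non-linearity far from the null condition, Jonov and Sideris~\cite{JS} require the amplitude to be small compared with the viscosity. The closest work which goes past this linear condition is that of Fang, Zhang and Zi~\cite{FZZ}, who combine energy and Strichartz estimates for the compressible Navier-Stokes system. After rescaling, their condition on smooth irrotational data involves the viscosity to the powers $\frac78+$, $\frac34$, $\frac58$ for $n=2,3,4$. For Eq.~\eqref{kuz} we find the optimal powers $\frac34$, $\frac12$, $\frac14$.

\begin{theorem}[Viscous case]\label{T2}
Let $0<\nu\eps\le c$, $n\ge2$, $s>\frac n2+1$ and $\gamma=\max\left(\frac{5-n}4,\frac14\right)$.
\begin{enumerate}
\item If $\delta\le c_0(\nu\eps)^\gamma$, then $T^*=+\infty$ and~\eqref{bound} holds.
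\item If $n\ge10$ and $s>\frac n2+7$, the same is true as soon as $\delta\le c_0$.
\item If $n\in\{2,3,4\}$, Point~1 is sharp up to the value of $c_0$. For every $M>0$ there is $K>0$ such that, for all sufficiently small $\nu\eps$, there are data in $C_c^\infty(\R^n)$ with $0<\delta\le K(\nu\eps)^\gamma$ and a time $t<T^*$ for which
\[
\|(u_t,\nabla u)(t)\|_{H^1}\ge M\|(u_1,\nabla u_0)\|_{H^s}.
\]
\end{enumerate}
\end{theorem}

For fixed $\nu$, the data may therefore have size $\eps^{-1/4}$ in $\R^2$, $\eps^{-1/2}$ in $\R^3$ and $\eps^{-3/4}$ for $n\ge4$. In particular, every fixed pair~\eqref{ci} gives a global solution once $\eps$ is small. The exponent comes from a sound beam of amplitude $a$, wavelength $1$ and width $a^{-1/2}$. Its norm is $a^{(5-n)/4}$, and it steepens and diffracts on the same time scale $1/a$, while damping acts on the scale $1/(\nu\eps)$. This is the regime of the KZK approximation; see~\cite{DKR}.

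Three questions are not settled here. We do not know the optimal thresholds for $5\le n\le9$. For $n=4$ and $\nu=0$ we only place the shortest lifespan between $\delta^{-2}$ and $\delta^{-4}$ (Remark~\ref{R4}). Finally, Point~3 of Theorem~\ref{T2} shows that~\eqref{bound} fails above the threshold, not that viscous solutions cease to exist there.

Section~\ref{S2} reduces the energy estimates to one bilinear quantity and gives the dispersive estimates which control it. Sections~\ref{S3} and~\ref{S4} treat the inviscid and the viscous case. Appendix~\ref{AA} contains the normal form argument for $n\ge10$, and Appendix~\ref{AB} the proof of Point~3 of Theorem~\ref{T2}.

\section{Preliminary remarks on energies and dispersion}\label{S2}

\subsection{Notation and local solutions}

Rescaling time replaces $(c,\nu,\alpha,\beta)$ by $(1,\nu/c,\alpha c,\beta/c)$, so we assume $c=1$. Put
\[
b=\nu\eps\in[0,1],\qquad w=\eps u,\qquad U=(p,v)=(w_t,\nabla w).
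\]
Then $\delta=\|U(0)\|_{H^s}$, and Eq.~\eqref{kuz} becomes
\begin{equation}\label{sys}
(1-\alpha p)p_t=\dv v+b\Delta p+\beta v\cdot\nabla p,\qquad v_t=\nabla p .
\end{equation}
With $k=(k_0,k')=(\alpha p,\beta v)/(1-\alpha p)$ we have $p_t=\dv v+F$, where $F=b\Delta p+N$ and
\begin{equation}\label{N}
N=k_0(\dv v+b\Delta p)+k'\cdot\nabla p=(1+k_0)(\alpha p\dv v+\beta v\cdot\nabla p+\alpha b\,p\Delta p).
\end{equation}
Let $D=-i\nabla$, $\Lambda=|D|$ and $Z=p+i\Lambda w$. Then
\begin{equation}\label{Z}
Z_t=i\Lambda Z+F,\qquad p=\re Z,\qquad v=\nabla\Lambda^{-1}\operatorname{Im}Z .
\end{equation}

For $b=0$, local solutions exist and are unique~\cite{HKM}. They can be continued as long as $\|\alpha p\|_{L^\infty}\le\frac12$ and $\|U\|_{W^{1,\infty}}$ stays bounded~\cite[Chapter~16]{Tay}. For $b>0$, write
\[
p_t-b\Delta p=f:=\dv v+\alpha pp_t+\beta v\cdot\nabla p,\qquad v=v(0)+\int_0^t\nabla p .
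\]
The heat equation gives $\|(p_t,b\Delta p)\|_{L^2H^{s-1}}^2\le\|f\|_{L^2H^{s-1}}^2+b\|\nabla p(0)\|^2_{H^{s-1}}$, and $H^{s-1}$ is an algebra. The contraction principle therefore applies if $\|U(0)\|_{H^s}\le\eta_0$, with $\eta_0$ independent of $b$, on a time interval depending only on $b$. In both cases it is enough to prove a priori estimates.

We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $\|\cdot\|=\|\cdot\|_2$ and $\langle f,g\rangle=\int f\bar g$. Constants in $\les$ never depend on $b$ or on the time interval. Fix a radial $\psi\in C_c^\infty(\{|\xi|<2\})$, equal to $1$ for $|\xi|\le1$, with $0\le\psi\le1$. For $\mu\in2^{\mathbb Z}$ let $\dot f_\mu=(\psi(D/\mu)-\psi(2D/\mu))f$. For $\la\in\{1,2,4,\dots\}$ let $f_\la=P_\la f$ be $\dot f_\la$ if $\la\ge2$, and $f_1=\psi(D)f=\sum_{\mu\le1}\dot f_\mu$. Sums involving undotted blocks run over these $\la$. Let $(\square_j)_{j\in\mathbb Z^n}$ be Fourier multipliers forming a smooth partition of unity adapted to the unit cubes. We set
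\[
\|f\|_{\cB_q}=\sum_\la\la^{1+n/q}\|f_\la\|_q,\qquad\|f\|_{\cM_q}^2=\sum_j\|\square_jf\|_q^2 .
\]
By Bernstein's inequalities, $\|f\|_{W^{1,\infty}}\les\|f\|_{\cB_q}$ and $\|f\|_{\cM_q}\les\|f\|$. We use the standard product and commutator estimates~\cite[Chapter~2]{BCD}, valid locally uniformly in $s>1$:
\begin{align}
\|fg\|_{H^{s-1}}&\les\|f\|_\infty\|g\|_{H^{s-1}}+\|\nabla f\|_{H^{s-1}}\|g\|_\infty,\label{prod}\\
\Big(\sum_\la\la^{2s}\|[P_\la,f]g\|^2\Big)^{1/2}&\les\|\nabla f\|_\infty\|g\|_{H^{s-1}}+\|\nabla f\|_{H^{s-1}}\|g\|_\infty.\label{comm}
\end{align}

\subsection{Dyadic energies}

Let $e_\la=\int\big((1-\alpha p)p_\la^2+|v_\la|^2\big)dx$. We apply $P_\la$ to~\eqref{sys}, multiply by $2U_\la$ and integrate. Substituting $p_t=\dv v+F$ in the cubic terms, we find
\begin{equation}\label{en}
e_\la'+2b\|\nabla p_\la\|^2=C_\la+R_\la,
\end{equation}
where
\begin{align*}
C_\la&=\int p_\la\big(2\alpha[P_\la,p]\dv v+2\beta[P_\la,v]\cdot\nabla p-(\alpha+\beta)p_\la\dv v\big)dx,\\
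R_\la&=\alpha\int p_\la\big(2[P_\la,p]F-p_\la F\big)dx .
\end{align*}
To measure $C_\la$, put $\pr fg=\sup_y\big\|\,|f|\,|g(\cdot-y)|\,\big\|$ and
\[
\Pi_\la=\sum_{\mu\le\la}\mu\pr{U_\mu}{\nabla U_\la},\qquad\Pi_{(s)}^2=\sum_\la\la^{2s-2}\Pi_\la^2 .
\]

\begin{lemma}\label{Lpara}
We have $|C_\la|\les\la^{-1}\|U_\la\|\sum_{\rho\ge\la/8}\Pi_\rho$. For $s>1$,
\[
\sum_\la\la^{2s}|C_\la|\les\|U\|_{H^s}\Pi_{(s)},\qquad\|U\otimes\nabla U\|_{H^{s-1}}\les\Pi_{(s)} .
\]
\end{lemma}

\begin{proof}
The bracket is symmetric, and convolving one argument with a kernel multiplies it by at most the $L^1$ norm of the kernel. Hence
\begin{equation}\label{swap}
\pr{U_\mu}{\nabla U_\rho}\les\frac\rho\mu\pr{U_\rho}{\nabla U_\mu}\qquad\text{for }\mu>\rho .
\end{equation}
If $K_\la$ is the kernel of $P_\la$, then $[P_\la,f]g(x)=\int K_\la(y)(f(x-y)-f(x))g(x-y)dy$. Writing the difference as an integral of $\nabla f$ gives
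\[
\|[P_\la,U_\mu]\nabla U_\rho\|\les\frac\mu\la\pr{U_\mu}{\nabla U_\rho}.
\]
This commutator and $P_\la(U_\mu\otimes\nabla U_\rho)$ vanish unless $\max(\mu,\rho)\ge\la/8$. Summing in $\mu$ and $\rho$, with~\eqref{swap} for $\mu>\rho$, we get
\[
\la\|[P_\la,U]\nabla U\|+\la\|p_\la\dv v\|+\|P_\la(U\otimes\nabla U)\|\les\sum_{\rho\ge\la/8}\Pi_\rho .
\]
The lemma follows by Young's inequality for sequences.
\end{proof}

Let $d_\la=\min(b\la^2,1/b)$, with $d_\la=0$ if $b=0$, and $\|g\|_\flat^2=\sum_\la d_\la\la^{2s-2}\|g_\la\|^2$. Define
\[
E=\|U\|_{H^s},\qquad W=\|U\|_{W^{1,\infty}},\qquad\cD=b^{1/2}\|\nabla p\|_{H^s}+\|\nabla v\|_\flat .
\]
Then
\begin{equation}\label{diss}
b\|\nabla U_1\|^2+\sum_{\la\ge2}d_\la\la^{2s}\|U_\la\|^2\les\cD^2 .
\end{equation}

\begin{proposition}\label{Pen}
Let $s>\frac n2+1$ and $E\le\eta_0$ on $[0,T]$, with $\eta_0$ small. Then
\begin{gather}
\|N\|_{H^{s-1}}\les\min(\Pi_{(s)},WE)+W\cD+\cD^2,\label{estN}\\
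\sum_\la\la^{2s}|R_\la|\les W^2E^2+E\cD^2,\label{estR}\\
\sup_{[0,T]}E^2+\int_0^T\cD^2\les E(0)^2+\sup_{t\le T}\Big|\int_0^t\sum_\la\la^{2s}C_\la\Big|+\int_0^TW^2E^2 .\label{estE}
\end{gather}
The first two estimates hold at each time at which $E\le\eta_0$. All constants are locally uniform in $s$.
\end{proposition}

\begin{proof}
We have $\|k\|_{H^s}+W\les E$. Estimate~\eqref{estN} follows from the second formula in~\eqref{N}, Lemma~\ref{Lpara} and~\eqref{prod}. The same formula gives $\|N\|_\infty\les W^2+W\cD$. By~\eqref{comm}, the contribution of $N$ to~\eqref{estR} is
\[
\les EW\|N\|_{H^{s-1}}+E^2\|N\|_\infty\les W^2E^2+E\cD^2 .
\]
The contribution of $b\Delta p$ is $\les E\cD^2$, by~\eqref{comm} and $\int p_\la^2\Delta p=-2\int p_\la\nabla p_\la\cdot\nabla p$.

If $b>0$, we recover the dissipation of $v$ by the cross term of Matsumura and Nishida~\cite{MN}. Since $v$ is a gradient, $\|\dv v_\la\|=\|\nabla v_\la\|$, and so
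\[
\|\nabla v_\la\|^2\le-2\frac d{dt}\int v_\la\cdot\nabla p_\la\,dx+2\|\nabla p_\la\|^2+\|F_\la\|^2 .
\]
The norm $\|g\|_\flat$ is equivalent to $\inf_{g=g'+g''}(b^{1/2}\|g'\|_{H^s}+b^{-1/2}\|g''\|_{H^{s-1}})$. Multiplication by $k$ has norm $\les E$ on $H^s$ and on $H^{s-1}$, hence also for $\|\cdot\|_\flat$. The first formula in~\eqref{N} then gives $\|F\|_\flat\les b^{1/2}\|\nabla p\|_{H^s}+E\cD$. We multiply the last display by $d_\la\la^{2s-2}$, sum and integrate. Since $d_\la\le\la$,
\[
\int_0^T\|\nabla v\|_\flat^2\les\sup_{[0,T]}E^2+b\int_0^T\|\nabla p\|_{H^s}^2+\eta_0^2\int_0^T\cD^2 .
\]
Together with~\eqref{en} and~\eqref{estR}, this gives~\eqref{estE} after absorbing $\eta_0\int\cD^2$.
\end{proof}

\subsection{Dispersive estimates}

For $2\le q\le\infty$ put $\sigma_q=\min\big(1,(n-1)(\frac12-\frac1q)\big)$. In the next lemma the source enters only through $\|Z\|\,\|F\|$. The derivative lost in $F$ will therefore cost only half a derivative. This plays the role of the subdivision of the time interval in Strichartz estimates for rough coefficients~\cite{Tat}.

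\begin{lemma}\label{Ldisp}
Let $Z_t=i\Lambda Z+F$ on $[0,T]$, where $Z$ and $F$ are any functions with spectrum in $\{\la/2\le|\xi|\le2\la\}$, $\la>0$. For $\kappa\ge0$ put
\[
J=\|Z(0)\|^2+\int_0^T\big(\|Z\|\,\|F\|+\kappa\|Z\|^2\big)dt .
\]
If $\sigma=\sigma_q<1$ and $\kappa>0$, then, uniformly in $q$,
\begin{align}
\|Z\|_{L^2L^q}^2&\les(1-\sigma)^{-1}\la^{n(1-2/q)-\sigma}\kappa^{\sigma-1}J,\label{da}\\
\|Z\|_{L^2\cM_q}^2&\les(1-\sigma)^{-1}\la^\sigma\kappa^{\sigma-1}J\qquad(\la\ge2).\label{db}
\end{align}
If $n\ge4$, $q<\infty$ and $\sigma_q=1$, then~\eqref{da} holds for all $\kappa\ge0$ without the factor $(1-\sigma)^{-1}\kappa^{\sigma-1}$.
\end{lemma}

\begin{proof}
Let $\mathsf S(t)=e^{t(i\Lambda-\kappa)}$. Smoothly localized to the annulus, $e^{it\Lambda}$ maps $L^{q'}$ to $L^q$ with norm $\les\la^{n(1-2/q)}(\la|t|)^{-\sigma}$. If it is also localized to a unit cube, the norm is $\les(|t|/\la)^{-\sigma}$, as observed by Klainerman and Tataru~\cite{KlT}. Both bounds follow from stationary phase and interpolation with $L^2$, since the Hessian of $|\xi|$ has $n-1$ eigenvalues equal to $1/|\xi|$.

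We use the $TT^*$ argument, the bound $e^{-\kappa(t+t')}\le e^{-\kappa|t-t'|}$ and Young's inequality in time, with $\int_0^\infty e^{-\kappa t}t^{-\sigma}dt=\Gamma(1-\sigma)\kappa^{\sigma-1}$. This gives
\[
\|\mathsf S(t)f\|^2_{L^2(\R^+;L^q)}\les K\|f\|^2 ,
\]
where $K$ is the coefficient of $J$ in~\eqref{da} if $f$ has spectrum in the annulus, and the one in~\eqref{db} if the spectrum also lies in the support of some $\square_j$. For $\sigma=1$ this bound is the Strichartz estimate with exponent $2$ in time~\cite{KeT}.

Let $G=F+\kappa Z$. Differentiating $|\mathsf S(\tau-t)Z(t)|^2$ in $t$, we get the pointwise identity
\[
|Z(\tau)|^2=|\mathsf S(\tau)Z(0)|^2+2\re\int_0^\tau\mathsf S(\tau-t)Z(t)\;\overline{\mathsf S(\tau-t)G(t)}\,dt .
\]
Its norm in $L^1_\tau L^{q/2}_x$ is $\les K\big(\|Z(0)\|^2+\int_0^T\|Z\|\|G\|dt\big)$, by the Cauchy-Schwarz inequality. This proves~\eqref{da}. For~\eqref{db}, apply the same argument to each $\square_jZ$ and sum in $j$.
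\end{proof}

By~\eqref{Z}, such bounds for $\dot Z_\mu$ imply the same bounds for $\dot U_\mu$. We write $J_\mu$ for the quantity $J$ of the pair $(\dot Z_\mu,\dot F_\mu)$.

\section{Well-posedness for the inviscid case}\label{S3}

\subsection{Proof of Point~1 of Theorem~\ref{T1}}

Here $b=0$, $n\in\{2,3\}$ and $\gamma=\frac{5-n}4$. Fix $\frac n2+1<s_0<s_1<s_2<s$ and $T\ge1$. We work on $[0,t_1]$, where $t_1\le T$ and $t_1<T^*$, and put
\[
X=\|U\|_{L^\infty H^{s_0}}+\|N\|_{L^1H^{s_0-1}} .
\]
We claim that, if $\delta$ and $T^\gamma X$ are small enough,
\begin{equation}\label{boot1}
X\les\delta+T^\gamma X^2 .
\end{equation}
Choose $T$ so that $T^\gamma\delta$ is a small constant. Then~\eqref{boot1} and continuity in $t_1$ give $X\les\delta$, so that $T^*>T$, which is Point~1.

\medskip\noindent\textbf{Step 1.} Let $q\ge4$ with $\sigma=\sigma_q<1$. For $\la\ge2$ we use~\eqref{da} with $\kappa=\la/T$. Then $J_\la\les\la^{1-2s_0}X^2$, and
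\[
\la^{2n/q}\|U_\la\|^2_{L^2L^q}\les(1-\sigma)^{-1}T^{1-\sigma}\la^{n-2s_0}X^2 .
\]
For $\mu\le1$ we take $\kappa=1/T$. Then $J_\mu\les X^2$, and the power of $\mu$ in~\eqref{da} is at least $\frac{n+1}4$. Summing, we obtain
\begin{equation}\label{Bq}
\|U\|_{L^2\cB_q}\les(1-\sigma)^{-1/2}T^{(1-\sigma)/2}X .
\end{equation}

\noindent\textbf{Step 2.} There is a function $H(t)\ge0$ such that
\begin{equation}\label{H}
\begin{gathered}
\|H\|_{L^2}\les T^{\gamma-\frac12}X,\qquad W^2\les T^{1-\gamma}H^2,\\
\Pi_\la\les\log(2\la)\,H\big(\la\|U_\la\|+\la^{-s}T^{1-\gamma}H\big).
\end{gathered}
\end{equation}
For $n=2$ take $H=\|U\|_{\cB_\infty}$ and use~\eqref{Bq} with $\sigma_\infty=\frac12$. For $n=3$ we have $1-\sigma_q=2/q$, and we take
\[
H=\sum_{q=4,8,16,\dots}q^{-1}T^{-1/q}\|U\|_{\cB_q}.
\]
Then $\|H\|_{L^2}\les\sum_qq^{-1/2}X$ and $W+\|\nabla U_\la\|_4\les\|U\|_{\cB_4}\les T^{1/4}H$. H\"older's inequality and interpolation between $L^2$ and $L^4$ give, for each of these $q$,
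\[
\Pi_\la\les\|U\|_{\cB_q}\|\nabla U_\la\|^{1-\frac4q}\|\nabla U_\la\|_4^{\frac4q}\les qH(\la\|U_\la\|)^{1-\frac4q}(T^{\frac12}H)^{\frac4q}.
\]
We choose $q$ comparable to $\log(2\la)$. Then $\la^{4s/q}\les1$, and~\eqref{H} follows.

\medskip\noindent\textbf{Step 3.} The logarithm is absorbed by a decreasing Sobolev index, as in the losing estimates of~\cite{BC,CL}. For a large constant $L$ let
\[
s(t)=s_2-L\int_0^tH,\qquad\cE=\sum_\la(2\la)^{2s(t)}e_\la,\qquad\mathcal G=\sum_\la\log(2\la)(2\la)^{2s(t)}e_\la .
\]
Since $\int H\les T^\gamma X$, we have $s(t)\ge s_1$ if $LT^\gamma X$ is small. Insert~\eqref{H} in the first estimate of Lemma~\ref{Lpara}. The matrix $(\la/\rho)^{s(t)-1}(\log2\rho/\log2\la)^{1/2}$, restricted to $\rho\ge\la/8$, is bounded on $\ell^2$ by Schur's test. Therefore
\[
\sum_\la(2\la)^{2s(t)}|C_\la|\les H\mathcal G+T^{1-\gamma}H^2\cE^{1/2}.
\]
As long as $\cE$ is small, \eqref{en} and~\eqref{estR} at the index $s(t)$ give
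\[
\cE'\le(C-2L)H\mathcal G+CT^{1-\gamma}H^2\cE^{1/2},
\]
with $C$ independent of $L$. Take $L=C$. Then $\cE^{1/2}\les\delta+T^\gamma X^2$, so $\cE$ does remain small. Finally, \eqref{estN} and~\eqref{H} give
\[
\|N\|_{H^{s_0-1}}\les\Pi_{(s_0)}\les H\cE^{1/2}+T^{1-\gamma}H^2,
\]
because $s_0<s_1$. Integrating in time proves~\eqref{boot1}.\qed

\begin{remark}\label{R4}
For $n\ge4$, Lemma~\ref{Ldisp} gives $\|U\|_{L^2\cB_q}\les X$ for $q=2(n-1)$. The same proof, with $H=\|U\|_{\cB_q}$ and $\frac12$ in place of $\gamma$, gives $T^*\gtrsim\delta^{-2}$.
\end{remark}

\subsection{Proof of Point~2 of Theorem~\ref{T1}. Blow-up of a sound beam}\label{Sblow}

Let $\fp$ be the smooth function, defined near $0$, which solves
\[
(1-\alpha\fp(Q))\fp'(Q)^2-\beta Q\fp'(Q)=1,\qquad\fp(0)=0,\quad\fp'(0)=-1 .
\]
Differentiation gives $\fp''(0)=\varkappa:=\frac{\alpha+\beta}2>0$. Write $x=(x_1,y)$ and fix a non-zero real $\phi\in C_c^\infty(]-1,1[)$. For small $a>0$ let $Q$ solve
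\begin{equation}\label{simple}
Q_t=\partial_1\fp(Q),\qquad Q(0)=a\phi',\qquad\text{and put}\quad\bar w=\int_{-\infty}^{x_1}Q .
\end{equation}
Then $\bar w_t=\fp(Q)$, and $(\bar p,\bar v)=(\bar w_t,\nabla\bar w)$ is a plane solution of~\eqref{sys} with $b=0$. The function $Q$ is constant on the lines $x_1=\zeta-t\fp'(a\phi'(\zeta))$. So $|Q|\les a$, and $\partial_1Q$ first becomes unbounded at a time $T_a$ and a point $x_*$ with
\[
T_a=\frac{\tau_*+O(a)}a,\qquad\tau_*=\frac1{\varkappa\max\phi''},\qquad x_*=T_a+O(1).
\]
For a large constant $C_1$ consider the cone
\[
\mathcal K=\{0\le t<T_a,\ |x-(x_*,0)|\le1+(1+C_1a)(T_a-t)\}.
\]
Its base has radius $T_a+O(1)$. A point of the base with $|x_1|\le1$ thus satisfies $|y|^2\les T_a$, hence $|y|<La^{-1/2}$ for a constant $L$. Fix $\chi\in C_c^\infty(\R^{n-1};[0,1])$ equal to $1$ on the unit ball, and choose
\[
w(0)=a\phi(x_1)\chi(\sqrt a\,y/L),\qquad w_t(0)=\fp(\partial_1w(0)).
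\]
These data agree with those of $\bar w$ on the base of $\mathcal K$. Their size $\delta$ depends continuously on $a$ and is comparable to $a\cdot a^{-(n-1)/4}=a^{(5-n)/4}$.

Suppose that $T^*>T_a$. Then $w\in C^2([0,T_a]\times\R^n)$, and $z=w-\bar w$ satisfies
\[
(1-\alpha\bar p)z_{tt}-\Delta z-\beta\bar v\cdot\nabla z_t=\alpha z_tp_t+\beta\nabla z\cdot\nabla p .
\]
For $e=(1-\alpha\bar p)z_t^2+|\nabla z|^2$ and $t\le T'<T_a$, this gives
\[
e_t-\dv(2z_t\nabla z+\beta\bar vz_t^2)\le C(T',w)\,e .
\]
The flux has modulus at most $(1+C_1a)e$ if $C_1$ is large. Integration over the sections of $\mathcal K$ and the Gronwall lemma give $w=\bar w$ in $\mathcal K$. But $\partial_1^2\bar w$ is unbounded in $\mathcal K$, a contradiction. Hence $T^*\le T_a\les\delta^{-4/(5-n)}$.\qed

\subsection{Proof of Point~3 of Theorem~\ref{T1}. Case $n\ge10$}\label{Shigh}

In this subsection we allow any $b\in[0,1]$. Let $n\ge10$, $s>\frac n2+7$, and
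\[
q=\frac{2(n-1)}{n-3},\qquad m=s-3,\qquad S=\sum_\la\la^m\|U_\la\|_q .
\]
We have $\sigma_q=1$, $\frac1q+\frac1{n-1}=\frac12$ and $q\le n-1$. The inequalities of Bernstein and H\"older give
\begin{equation}\label{S}
\|U\|_{W^{2,\infty}}+\|U\|_{\cB_q}\les S\les E,\qquad\pr{U_\mu}{U_\rho}\les\mu^{n/2}\|U_\mu\|_q\|U_\rho\|_q .
\end{equation}
On $[0,T]$, $T<T^*$, put $X_0=\|E\|_{L^\infty}+\|\cD\|_{L^2}$ and $X=X_0+\|S\|_{L^2}$. Since $S$ is only square integrable in time, we have to use the oscillation of the cubic terms.

\begin{proposition}\label{Pnf}
If $X$ is small enough, then $\big|\int_0^t\sum_\la\la^{2s}C_\la\big|\les X^3$ for all $t\le T$.
\end{proposition}

This is proved in Appendix~\ref{AA}. With~\eqref{estE} it gives $X_0^2\les\delta^2+X^3$.

It remains to estimate $S$. By~\eqref{S}, $\Pi_\la\les S\la\|U_\la\|_q$, so that $\Pi_{(m)}\les S^2$. Estimate~\eqref{estN} at the index $m$ yields
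\begin{equation}\label{Nlow}
\|N\|_{H^{m-1}}\les S^2+\cD^2 .
\end{equation}
We apply Lemma~\ref{Ldisp} with $\kappa=0$. For $\la\ge2$, \eqref{diss} gives $b\|\Delta p_\la\|\|Z_\la\|\les\la^{1-2s}\cD^2$. Hence
\[
J_\la\les\la^{1-2s}X_0^2+\la^{1-s-m}X^3\les\la^{-2m-2}(X_0^2+X^3).
\]
In the same way $J_\mu\les X_0^2+X^3$ for $\mu\le1$. The power of the frequency in~\eqref{da} is $\frac{n+1}{n-1}\in\,]0,2[$, so the sums over high and low frequencies both converge. Thus $\|S\|_{L^2}^2\les X_0^2+X^3$, and
\[
X^2\les\delta^2+X^3 .
\]
For $\delta\le c_0$, continuity in $T$ gives $X\les\delta$. Therefore $T^*=+\infty$ and~\eqref{bound} holds.\qed

\section{Well-posedness for the viscous case}\label{S4}

\subsection{Proof of Point~1 of Theorem~\ref{T2}}

\begin{lemma}\label{Lcube}
If $\frac1q+\frac1r=\frac12$, then $\Pi_\la\les\|U\|_{\cB_q}\|\nabla U_\la\|_{\cM_r}$.
\end{lemma}

\begin{proof}
Let $\widetilde\square_j$ be enlarged versions of the $\square_j$, with $\widetilde\square_j\square_j=\square_j$. Consider the bilinear map
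\[
L^q\times\ell^2(L^r)\to L^2,\qquad(f,(g_j))\mapsto\sum_j\big(\psi(D/2\mu)f\big)\,\widetilde\square_jg_j .
\]
For $(q,r)=(\infty,2)$ its norm is $\les1$. For $(q,r)=(2,\infty)$ its norm is $\les\mu^{n/2}$, since the spectra of the summands overlap $O(\mu^n)$ times. By interpolation, $\|f_\mu g\|\les\mu^{n/q}\|f_\mu\|_q\|g\|_{\cM_r}$. These norms are translation invariant, and we sum in $\mu$.
\end{proof}

We choose the exponents as follows:
\[
\begin{array}{c|cccc}
 &q&r&\sigma_q&\sigma_r\\\hline
n=2&\infty&2&1/2&0\\
n=3&8&8/3&3/4&1/4\\
n\ge4&2(n-1)&2(n-1)/(n-2)&1&1/2
\end{array}
\]
In all cases $\sigma_r\le\frac12$, $1-\sigma_q\le\gamma$ and $\frac{1-\sigma_q}2+\frac{1-\sigma_r}2=\gamma$. On $[0,T]$, $T<T^*$, put
\[
X=\|E\|_{L^\infty}+\|\cD\|_{L^2}+\|N\|_{L^1H^{s-1}} .
\]

\begin{proposition}\label{Pvisc}
For $0<b\le1$,
\[
\|U\|_{L^2\cB_q}^2\les b^{\sigma_q-1}X^2,\qquad\sum_\la\la^{2s-2}\|\nabla U_\la\|^2_{L^2\cM_r}\les b^{\sigma_r-1}X^2 .
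\]
\end{proposition}

\begin{proof}
We treat three ranges of frequencies.

\medskip\noindent\textbf{Case 1: $2\le\la\le1/b$.} We use Lemma~\ref{Ldisp} with $\kappa=b\la^3$, which is $\la$ times the true damping rate $d_\la$. By~\eqref{diss}, summing over this range,
\[
\sum\la^{2s-1}J_\la\les E(0)^2+\int_0^T\big(E\|N\|_{H^{s-1}}+\cD^2\big)\les X^2 .
\]
Estimates~\eqref{da} and~\eqref{db} read
\begin{align*}
\la^{2+2n/q}\|U_\la\|_{L^2L^q}^2&\les b^{\sigma_q-1}\la^{n+2\sigma_q-2s}\cdot\la^{2s-1}J_\la,\\
\la^{2s-2}\|\nabla U_\la\|^2_{L^2\cM_r}&\les b^{\sigma_r-1}\la^{4\sigma_r-2}\cdot\la^{2s-1}J_\la .
\end{align*}
The square roots of the first line are summable because $s>\frac n2+1$. The second line is summable because $\sigma_r\le\frac12$.

\medskip\noindent\textbf{Case 2: $\la>1/b$.} Here~\eqref{diss} gives $\sum\la^{2s}\|U_\la\|^2_{L^2L^2}\les bX^2$, and Bernstein's inequalities suffice for both estimates.

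\medskip\noindent\textbf{Case 3: $\la=1$.} For $\mu\le1$ take $\kappa=b\mu^2$. Then $J_\mu\les X^2$ by~\eqref{diss}, and~\eqref{da} gives
\begin{align*}
\|\dot U_\mu\|^2_{L^2L^q}&\les b^{\sigma_q-1}\mu^{n(1-2/q)+\sigma_q-2}X^2,\\
\|\nabla\dot U_\mu\|^2_{L^2L^r}&\les b^{\sigma_r-1}\mu^{n(1-2/r)+\sigma_r}X^2 .
\end{align*}
The first power of $\mu$ is $\frac12$ for $n=2$, $1$ for $n=3$, and at least $\frac53$ for $n\ge4$. The second is positive for $n\ge3$. We can therefore sum in $\mu$, and $\|\nabla U_1\|_{\cM_r}\les\|\nabla U_1\|_r$. For $n=2$ we have $r=2$, and the bound for $\nabla U_1$ is contained in~\eqref{diss}.
\end{proof}

Lemma~\ref{Lcube} and Proposition~\ref{Pvisc} give
\[
\int_0^T\big(\Pi_{(s)}+W^2\big)dt\les b^{-\gamma}X^2 .
\]
Suppose that $b^{-\gamma}X\le\eta_0$. By Lemma~\ref{Lpara} and Proposition~\ref{Pen},
\[
\|E\|_{L^\infty}^2+\|\cD\|_{L^2}^2\les\delta^2+b^{-\gamma}X^3,\qquad\|N\|_{L^1H^{s-1}}\les b^{-\gamma}X^2 .
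\]
Hence $X\les\delta+(b^{-\gamma}X)^{1/2}X$. The quantity $X$ is continuous in $T$ and equals $\delta$ at $T=0$. If $\delta\le c_0b^\gamma$, we conclude that $X\les\delta$ for all $T<T^*$. So the solution is global and satisfies~\eqref{bound}.\qed

\subsection{Proof of Point~2 of Theorem~\ref{T2}. Case $n\ge10$}

Subsection~\ref{Shigh} and Appendix~\ref{AA} are written for all $b\in[0,1]$, with constants independent of $b$. They prove this point as well.\qed

\appendix
\section{Proof of Proposition~\ref{Pnf}}\label{AA}

We remove the cubic terms by a normal form~\cite{Sh}, used as a correction of the energy in the manner of~\cite{HITW}. When two waves meet at a small angle $\theta$, the correction is singular like $\theta^{-2}$. Its commutator with the quasi-linear terms is singular like $\theta^{-3}$. Angular localization gains $\theta^{(n-3)/2}$, which is enough for $n\ge10$.

For operators, $\|\cdot\|$ is the norm on $L^2$. Let $0<\mu\le2^{-10}\la$. We call $a(\eta,\xi)$ a \emph{standard symbol} if it is supported in $\{\mu/4\le|\eta|\le4\mu,\ \la/4\le|\xi|\le4\la\}$ and $|\partial_\eta^j\partial_\xi^la|\les_{j,l}\mu^{-|j|}\la^{-|l|}$. For any symbol $a$ define the operator $T_a(h)$ by
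\[
\widehat{T_a(h)f}(\zeta)=\int a(\eta,\zeta-\eta)\hat h(\eta)\hat f(\zeta-\eta)\,d\eta .
\]
Put $\Theta_\pm=\frac\xi{|\xi|}\mp\frac\eta{|\eta|}$.

\begin{lemma}\label{Lsec}
Let $a$ be standard and $2\le r<\infty$. Let $g$ be smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $-d$, with $0\le d<\frac{n-1}r$. Then
$\|T_{a\,g(\Theta_\pm)}(h)\|\les\mu^{n/r}\|h\|_r$.
\end{lemma}

\begin{proof}
Decompose the symbol smoothly into pieces on which $|\Theta_\pm|$ is comparable to a dyadic $\theta\les1$ and $\xi/|\xi|$ lies in a cap of radius $\theta$. Each piece is $\theta^{-d}$ times a bump function adapted to the product of a box $\mu\times(\theta\mu)^{n-1}$ in $\eta$ and a box $\la\times(\theta\la)^{n-1}$ in $\xi$. The corresponding operator is $f\mapsto\iint K(y,z)h(\cdot-y)f(\cdot-z)\,dy\,dz$, where $K$ decays rapidly outside the dual boxes. Its norm is at most
\[
\|h\|_r\int\|K(\cdot,z)\|_{r'}\,dz\les\theta^{-d}(\mu^n\theta^{n-1})^{1/r}\|h\|_r .
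\]
The directions of both $\xi$ and $\xi+\eta$ are within $O(\theta)$ of the cap. For fixed $\theta$ the pieces are thus almost orthogonal on both sides, and their sum obeys the same bound. The sum in $\theta$ converges.
\end{proof}

The next lemma is a form of the known fact that functions in $B^1_{\infty,1}=\cB_\infty$ are operator Lipschitz; see~\cite{AP}. We include a proof.

\begin{lemma}\label{Llip}
If $A$ is bounded on $L^2$ and $\|[A,x_l]\|\le\ell$ for $l=1,\dots,n$, then $\|[A,f]\|\les\ell\|f\|_{\cB_\infty}$.
\end{lemma}

\begin{proof}
By dyadic decomposition and scaling, it suffices to prove $\|[A,f]\|\les\ell\|f\|_\infty$ when $f$ has spectrum in $\{|\xi|\le2\}$. We have $\|[A,e^{i\zeta\cdot x}]\|\les\ell|\zeta|$. Fix a real $\varphi\in C_c^\infty$ with $\int\varphi^2=1$, let $\varphi_y=\varphi(\cdot-y)$, and put
\[
A_0=\int\varphi_yA\varphi_y\,dy=(2\pi)^{-n}\int|\hat\varphi(\zeta)|^2e^{i\zeta\cdot x}Ae^{-i\zeta\cdot x}d\zeta .
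\]
Then $\|A-A_0\|\les\ell$. If $\tilde\varphi\in C_c^\infty$ equals $1$ on the support of $\varphi$, then $[A_0,f]=\int\varphi_y[A,f\tilde\varphi_y]\varphi_y\,dy$. By the inequalities of Cauchy-Schwarz and Bernstein,
\[
\|[A_0,f]\|\le\sup_y\|[A,f\tilde\varphi_y]\|\les\ell\sup_y\int|\zeta|\,|\widehat{f\tilde\varphi_y}(\zeta)|\,d\zeta\les\ell\|f\|_\infty .\qedhere
\]
\end{proof}

We now show that $\sum_\la\la^{2s}C_\la$ is the time derivative of a quantity $O(E^3)$, up to an error $O\big(E(S^2+\cD^2)\big)$. This implies Proposition~\ref{Pnf}. Errors of this size are called \emph{acceptable}. We may use~\eqref{S} and~\eqref{Nlow}, whose proofs do not rely on the proposition.

\medskip\noindent\textbf{Step 1. Reduction to low-high interactions.} The term $C_\la$ is the integral of $p_\la$ against a bilinear expression in $U$. In this expression we write $U=U^{\rm lo}+U^{\rm hi}$, where $U^{\rm lo}=\sum_{\rho\le2^{-10}\la}U_\rho$; thus $U^{\rm lo}=0$ for $\la<2^{10}$. The low-low term vanishes. By~\eqref{S}, the high-high term is $O(\|U_\la\|\la^{1+n/2-2m}S^2)$. Its contribution is $\les ES^2\sum_\la\la^{7+n/2-s}$, which is acceptable.

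From now on $\la\ge2^{10}$. Let $\eta$ be the low and $\xi$ the high frequency in a mixed term. The symbol of this term contains either a factor $\eta$, or $\xi$ times the difference of the values of the symbol of $P_\la$ at $\xi+\eta$ and at $\xi$. We express $U$ through $Z$ and $\bar Z$, and split $U^{\rm lo}$ into the blocks $\dot U_\mu$. The total is real, so any term may be replaced by its conjugate under the real part. The mixed terms therefore add up to
\begin{equation}\label{mixed}
\re\langle BZ,Z\rangle+\re\langle B'Z,\bar Z\rangle,\qquad B=\sum_{\mu,\pm}T_{\mu a}(h_\mu^\pm),\quad B'=\sum_{\mu,\pm}T_{\mu a'}(h_\mu^\pm).
\end{equation}
Here $\mu\in2^{\mathbb Z}$, $\mu\le2^{-10}\la$, $h_\mu^+=\dot Z_\mu$ and $h_\mu^-=\overline{\dot Z_\mu}$. The symbols $a,a'$ depend on $(\la,\mu,\pm)$ and are standard, uniformly. We have
\[
\partial_th_\mu^\pm=\pm i\Lambda h^\pm_\mu+\dot F_\mu,\qquad\sum_\mu(1+\mu)\mu^{n/q}\|h^\pm_\mu\|_q\les S,\qquad\sum_\mu\mu^{n/2}\|\dot F_\mu\|\les\|F\|_{H^{m-1}}.
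\]
In particular $\|B\|+\|B'\|\les S$, by Lemma~\ref{Lsec} with $d=0$.

Let $\widetilde P=\sum_{\la/8\le\rho\le8\la}P_\rho$ and $\varrho_\la=\|\widetilde PU\|$. In~\eqref{mixed} we may replace $Z$ by $\widetilde PZ$. By~\eqref{diss}, the frequencies $\la>1/b$ contribute
\[
\les S\sum_{\la>1/b}\la^{2s}\varrho_\la^2\les SE\cD,
\]
which is acceptable. It remains to treat $2^{10}\le\la\le1/b$ (all $\la\ge2^{10}$ if $b=0$). In this range
\begin{equation}\label{rho}
\sum\la^{2s}\varrho_\la^2\les E^2,\qquad b\sum\la^{2s+2}\varrho_\la^2\les\cD^2 .
\end{equation}

\noindent\textbf{Step 2. The corrections.} The phases of the two terms in~\eqref{mixed} are
\[
\Phi=\pm|\eta|+|\xi|-|\xi+\eta|=\pm\frac{|\xi|\,|\eta|\,|\Theta_\pm|^2}{\Phi'},\qquad\Phi'=\pm|\eta|+|\xi|+|\xi+\eta| .
\]
Define
\[
A=\sum_{\mu,\pm}T_{\mu a/(i\Phi)}(h_\mu^\pm),\qquad A'=\sum_{\mu,\pm}T_{\mu a'/(i\Phi')}(h_\mu^\pm),
\]
and let $A_F$, $A_F'$ be the same sums with $\dot F_\mu$ in place of $h_\mu^\pm$. Then
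\begin{equation}\label{homol}
\partial_tA+i[A,\Lambda]=B+A_F,\qquad\partial_tA'+i(A'\Lambda+\Lambda A')=B'+A'_F .
\end{equation}
The symbol $\mu a/\Phi$ is a standard symbol times $|\Theta_\pm|^{-2}$, and $\mu a'/\Phi'$ is $\mu/\la$ times a standard symbol.

Commuting $A$ with $x_l$ differentiates its symbol in $\xi_l$. This gives $\la^{-1}$ times symbols as in Lemma~\ref{Lsec}, with $d\le3$. Commuting $A$ with a multiplier $\tau(D)=\la\tilde\tau(D/\la)$, $\tilde\tau\in C_c^\infty$, multiplies its symbol by $\tau(\xi)-\tau(\xi+\eta)$, which costs a factor $\mu$. Both computations can be made on the smooth angular pieces and then summed.

Since $n\ge10$, we have $\frac{n-1}q=\frac{n-3}2>3$. Lemma~\ref{Lsec}, with $r=q$ and with $r=2$, gives
\begin{equation}\label{Aest}
\|A\|+\la\|[A,x_l]\|+\|[A,\tau(D)]\|+\la\|A'\|\les S,\qquad\|A_F\|+\|A_F'\|\les\|F\|_{H^{m-1}} .
\end{equation}
The constant for $[A,\tau(D)]$ is proportional to a fixed $C^M$ norm of $\tilde\tau$. By~\eqref{Z}, \eqref{homol} and~\eqref{Aest},
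\begin{equation}\label{nonres}
\frac d{dt}\langle A'Z,\bar Z\rangle=\langle B'Z,\bar Z\rangle+O\big(\|F\|_{H^{m-1}}\varrho_\la^2+\la^{-1}S\varrho_\la\|\widetilde PF\|\big).
\end{equation}

\noindent\textbf{Step 3. Diagonalization.} The same computation for $\langle AZ,Z\rangle$ would lose a derivative, so we first modify $Z$. The function $\omega=\widetilde Pw$ satisfies $\la\|\omega\|+\|\omega_t\|\les\varrho_\la$ and
\begin{gather*}
\omega_{tt}-k'\cdot\nabla\omega_t-(1+k_0)\Delta\omega=G_\la,\\
G_\la=[\widetilde P,k_0]\dv v+[\widetilde P,k']\cdot\nabla p+b\widetilde P\big((1+k_0)\Delta p\big).
\end{gather*}
We expand the characteristic roots in powers of $k\in\R^{1+n}$:
\[
\tfrac12k'\cdot\xi\pm\Big((1+k_0)|\xi|^2+\tfrac14(k'\cdot\xi)^2\Big)^{1/2}=\sum_jk^j\tau_j^\pm(\xi),\qquad\tau_0^\pm=\pm|\xi| .
\]
The $\tau^\pm_j$ are real and homogeneous of degree one. By Cauchy's estimates, each of their $C^M$ norms on a fixed annulus is $O(C^{|j|})$. We multiply them all by a real smooth function of $|\xi|/\la$, supported in $[\frac1{64},64]$ and equal to $1$ on $[\frac1{32},32]$, and keep the same names. Then
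\[
\|\tau_j^\pm(D)\|\les C^{|j|}\la,\qquad\|[\tau_j^\pm(D),f]\|\les C^{|j|}\|\nabla f\|_\infty .
\]
The space $\cB_\infty$ is a Banach algebra, and $\|\partial_tU\|_\infty\les S$ by~\eqref{sys} and~\eqref{S}. Hence
\[
\|k^j\|_{\cB_\infty}+\|\partial_t(k^j)\|_\infty\le(CS)^{|j|}\qquad(j\ne0).
\]
As $S$ is small, all the series below converge in norm. Put
\[
L_\pm=\sum_jk^j\tau_j^\pm(D),\qquad Y=\omega_t-iL_-\omega .
\]
Then $\|Y-\widetilde PZ\|\les S\varrho_\la$. The sum of the two roots is $k'\cdot\xi$ and their product is $-(1+k_0)|\xi|^2$. Therefore
\[
i(L_++L_-)\omega_t=k'\cdot\nabla\omega_t,\qquad L_+L_-\omega=(1+k_0)\Delta\omega+\sum_{j,l}k^j[\tau_j^+(D),k^l]\tau_l^-(D)\omega .
\]
Since $Y_t-iL_+Y=\omega_{tt}-i(L_++L_-)\omega_t-L_+L_-\omega-i(\partial_tL_-)\omega$, we obtain
\begin{equation}\label{Y}
\|Y_t-iL_+Y\|\les\|G_\la\|+S\varrho_\la .
\end{equation}

Let $L'=L_+-\tau_0^+(D)$. The functions $k^j$ and the symbols $\tau_j^+$ are real, so $\|L'-L'^*\|\les S$. Moreover
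\[
[A,L']=\sum_{j\ne0}\big([A,k^j]\tau_j^+(D)+k^j[A,\tau_j^+(D)]\big).
\]
By Lemma~\ref{Llip} and~\eqref{Aest}, $\|[A,k^j]\|\les\la^{-1}S(CS)^{|j|}$, and hence $\|[A,L']\|\les S^2$. Also $[A,\tau_0^+(D)]=[A,\Lambda]$, by the frequency localization of $A$. It follows that
\[
\|AL_+-L_+^*A-[A,\Lambda]\|\les S^2 .
\]
We combine this with~\eqref{homol}, \eqref{Y} and $\langle BY,Y\rangle=\langle BZ,Z\rangle+O(S^2\varrho_\la^2)$, and find
\begin{equation}\label{res}
\frac d{dt}\langle AY,Y\rangle=\langle BZ,Z\rangle+O\big((S^2+\|F\|_{H^{m-1}})\varrho_\la^2+S\varrho_\la\|G_\la\|\big).
\end{equation}

\noindent\textbf{Step 4. Summation.} We multiply~\eqref{nonres} and~\eqref{res} by $\la^{2s}$ and sum over $2^{10}\le\la\le1/b$. The differentiated quantity is $O(SE^2)=O(E^3)$. By~\eqref{Nlow} and~\eqref{estN},
\[
\|F\|_{H^{m-1}}\les S^2+\cD^2+b^{1/2}\cD,\qquad\|F\|_{H^{s-1}}\les SE+\cD+\cD^2 .
\]
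Using~\eqref{rho}, the Cauchy-Schwarz inequality, and~\eqref{comm} for the commutators in $G_\la$, we get
\begin{align*}
(S^2+\|F\|_{H^{m-1}})\sum\la^{2s}\varrho_\la^2&\les(S^2+\cD^2)E^2+E\cD^2,\\
S\sum\la^{2s-1}\varrho_\la\|\widetilde PF\|&\les SE(SE+\cD+\cD^2),\\
S\sum\la^{2s}\varrho_\la\|G_\la\|&\les S^2E^2+S\cD\,b^{1/2}\|\Delta p\|_{H^{s-1}}\les S^2E^2+S\cD^2 .
\end{align*}
All three are acceptable, because $S\les E\le1$.\qed

\section{Sharpness of the threshold: Point~3 of Theorem~\ref{T2}}\label{AB}

We keep $\fp,\varkappa,\phi,\chi,\tau_*$ from Subsection~\ref{Sblow}. Given $M$, we choose in turn $\tau_0<\tau_*$, a large $K$ and a small $b$. Put $a=Kb$ and
\[
w(0)=a\phi(x_1)\chi(\sqrt b\,y),\qquad w_t(0)=\fp(\partial_1w(0)).
\]
For small $a$ we have
\begin{equation}\label{size}
\delta\le C_*\,ab^{-(n-1)/4}=C_*Kb^\gamma,
\end{equation}
with $C_*$ independent of $\tau_0$, $K$ and $b$. Below, implicit constants may depend on $\tau_0$, but not on $K$ or $b$. Let $\Gamma=(\partial_1,b^{-1/2}\nabla_y)$, and let
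\[
|f|_l^2=b^{(n-1)/2}\sum_{|j|\le l}\|\Gamma^jf\|^2
\]
be the squared $H^l$ norm in the variables $(x_1,\sqrt b\,y)$. The Sobolev, product and commutator estimates hold for these norms uniformly in $b$, and $|\nabla f|_{l-1}\les|f|_l$. Fix an integer $l>\max(s,\frac n2+2)$.

\medskip\noindent\textbf{Step 1. An approximate solution.} For each $y$, define $Q$ and $\bar w$ by~\eqref{simple}, with $a\chi(\sqrt b\,y)$ in place of $a$. Then $\bar w$ has the same data as $w$. It is supported in $|x_1-t|\le1$, because $\int Q\,dx_1=0$. Write
\[
Q=aV_a(at,x_1-t,\sqrt b\,y).
\]
The method of characteristics shows that, as $a\to0$, $V_a$ converges in $C^\infty([0,\tau_0]\times\R^n)$, with fixed compact support, to the solution of $V_\tau=\varkappa V\partial_1V$, $V(0)=\phi'\chi$. Integrating over the set where $\chi=1$, we find
\[
\|\partial_1V(\tau_0)\|^2\ge c_n\int\frac{\phi''(\zeta)^2}{1-\tau_0\varkappa\phi''(\zeta)}\,d\zeta .
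\]
This tends to $+\infty$ as $\tau_0\to\tau_*$, since $1-\tau_*\varkappa\phi''$ vanishes at least to second order at a maximum of $\phi''$. We fix $\tau_0$ so that $\|\partial_1V(\tau_0)\|\ge C_*M+2$.

On $[0,\tau_0/a]$, for small $a$, the pair $(\bar p,\bar v)=(\bar w_t,\nabla\bar w)$ satisfies $|(\bar p,\bar v)|_{l+2}+|\bar p_t|_l\les a$. Its residual in~\eqref{sys} is
\[
R=(1-\alpha\bar p)\bar p_t-\Delta\bar w-b\Delta\bar p-\beta\bar v\cdot\nabla\bar p=-\Delta_y\bar w-\beta\nabla_y\bar w\cdot\nabla_y\bar p-b\Delta\bar p,
\]
so that $|R|_l\les ab$.

\medskip\noindent\textbf{Step 2. The error.} The difference $z=w-\bar w$ has zero data and solves
\[
(1-\alpha p)z_{tt}-\Delta z-b\Delta z_t-\beta v\cdot\nabla z_t=\alpha z_t\bar p_t+\beta\nabla z\cdot\nabla\bar p-R .
\]
Suppose that $t\le\tau_0/a$ and $|(z_t,\nabla z)|_l\le a$. Then $|U|_l+\|p_t\|_\infty\les a$, and the equation gives
\[
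|z_{tt}|_{l-1}\les|(z_t,\nabla z)|_l+b|\nabla z_t|_l+ab .
\]
For $|j|\le l$ we also have
\[
|[\Gamma^j,p]z_{tt}|_0+|[\Gamma^j,v]\cdot\nabla z_t|_0\les a\big(|z_{tt}|_{l-1}+|z_t|_l\big).
\]
Apply $\Gamma^j$ to the equation, multiply by $2\Gamma^jz_t$ and integrate. The energy
\[
\cF=b^{(n-1)/2}\sum_{|j|\le l}\int\big((1-\alpha p)(\Gamma^jz_t)^2+|\nabla\Gamma^jz|^2\big)dx
\]
then satisfies
\[
\cF'+2b|\nabla z_t|_l^2\les a\cF+ab\,\cF^{1/2}|\nabla z_t|_l+ab\,\cF^{1/2}.
\]
Hence $\cF'\les a\cF+ab^2$, and the Gronwall lemma gives $|(z_t,\nabla z)|_l\le C(\tau_0)\,b$.

We choose $K\ge2C(\tau_0)$, so that this bound is at most $a/2$. For small $b$, the norm $\|U\|_{H^l}\les Kb^\gamma$ is small as well. By continuity, the solution exists on $[0,\tau_0/a]$ and the bound holds there. At $t=\tau_0/a$, for small $b$,
\[
\|U(t)\|_{H^1}\ge\|\partial_1^2w(t)\|\ge ab^{-(n-1)/4}\big(\|\partial_1V_a(\tau_0)\|-\tfrac12\big)\ge C_*M\,ab^{-(n-1)/4}.
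\]
By~\eqref{size}, this is at least $M\delta$, and $\delta\le C_*Kb^\gamma$. This is Point~3, with $C_*K$ in place of $K$.\qed

\end{document}
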